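\documentclass[a4paper,10pt]{amsart}
\usepackage{a4,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\cox{\mathcal{R}}
\def\Cl{\operatorname{Cl}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sP{\mathsf{P}}
\def\bangle#1{\langle #1 \rangle}

\title[Cox rings of rational surfaces]{Cox rings of rational surfaces\\ of Picard number at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14J26, 14L30, 14M25}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the theorem of Hausen, Keicher and
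Laface on the Cox rings of smooth rational surfaces of Picard number at most
six. Twelve of the fourteen entries of their list are instances of one formula
for a toric surface blown up in two boundary points, or admit a
$\KK^*$-action. The other two are treated together by a vanishing argument.
Moreover, we settle the questions left open in their statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective rational surface over an algebraically closed
field $\KK$ of characteristic zero. Its complete linear systems fit together
to the \emph{Cox ring}
$$
\cox(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\mathcal{O}_X(D)),
$$
and $X$ is a \emph{Mori dream space} if this algebra is finitely
generated~\cite{HuKe}. Generators and relations are known for toric
surfaces~\cite{Cox}, for $\KK^*$-surfaces~\cite{HaSu} and for del Pezzo
surfaces~\cite{BaPo,STV,LaVe,TVV1}; for weak del Pezzo surfaces
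see~\cite{Der,DHHKL}. Finite generation holds whenever $-K_X$ is
big~\cite{TVV2}, but this result provides no presentation.

Our subject is the classification theorem of Hausen, Keicher and
Laface~\cite[Thm.~6.1]{HKL}, which we take as the main theorem of that paper;
its algorithms and their other applications are not treated here. The theorem
says that $X$ is a Mori dream space if its Picard number $\varrho(X)$ is at
most six, and that then $X$ admits a $\KK^*$-action, or is
$\overline{M}_{0,5}$, or has a Cox ring from a list of fourteen entries. The
only proof known to us, given in~\cite{HKL,Ke}, raises the Picard number step
by step. It passes through the list of all Cox rings for $\varrho(X) \le 5$
and certifies the new rings individually by saturation, primality and
dimension tests, partly on a computer. We prove the theorem directly, using no
result of~\cite{HKL}.

In Section~\ref{sec:toric}, we blow up a toric surface in two boundary points.
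Proposition~\ref{prop:two} presents the Cox ring by five Pfaffians, and the
only test in its proof is one dimension count. The ingredients have
predecessors. Such blow ups, and the exchange relations in their Cox rings,
come from the work of Gross, Hacking and Keel on cluster algebras~\cite{GHK};
see also~\cite{Man,Fra}. Recognizing a ring as an intersection of
localizations is the method of~\cite{BFZ} and, for Cox rings, of~\cite{HLU}.
The passage from two trinomials to five Pfaffians is the pentagram of Brown
and Reid~\cite{BrRe}.

Section~\ref{sec:plane} treats the two families with moduli, which come from
five points in the plane. We adapt the cohomological approach
of~\cite{BaPo,LaVe,TVV1} so that one induction gives generators and relations
for both families.

The classification is Theorem~\ref{thm:main} in Section~\ref{sec:class}. It is
obtained from a ruling by polynomial interpolation, without reference to Cox
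rings. The result is slightly sharper than~\cite[Thm.~6.1]{HKL}. The two
surfaces for which the existence of a $\KK^*$-action was left open do have
one. The presentation established there for $a \le 15$ holds for all $a$.
Finally, one surface was listed twice. Remark~\ref{rem:compare} matches the two
lists entry by entry.

\tableofcontents

\section{Toric boundary blow ups}
\label{sec:toric}

All surfaces are smooth, projective and rational. A \emph{$\KK^*$-surface} is
one admitting a non-trivial $\KK^*$-action. The ring $\cox(X)$ is factorial,
and the canonical sections of the irreducible curves are pairwise
non-associated primes~\cite[Secs.~1.4, 1.5]{ADHL}.

Let $X \to Y$ be a birational morphism with exceptional curves
$E_1,\ldots,E_k$, having canonical sections $t_1,\ldots,t_k$. Directly from the
definition, $\cox(X)$ is the subalgebra of
$\cox(Y)[t_1^{\pm1},\ldots,t_k^{\pm1}]$ spanned by the elements
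\begin{equation}
\label{eq:rees}
f\, t_1^{-d_1} \cdots t_k^{-d_k},
\qquad f \in \cox(Y) \text{ homogeneous},
\quad d_l \le \operatorname{ord}_{E_l}(f).
\end{equation}
In particular, inverting the $t_l$ gives the whole Laurent ring, and setting
them equal to one gives $\cox(Y)$.

\begin{setting}
\label{set:toric}
Let $Y$ be a toric surface with primitive ray generators $v_1,\ldots,v_r$.
Then $\cox(Y) = \KK[T_1,\ldots,T_r]$ by~\cite{Cox}, and the $V(T_i)$ are the
boundary curves. A point $p_i \in V(T_i)$ is \emph{inner} if the torus does not
fix it. Given such a point, write a character generating $v_i^\perp$ as a
quotient $n_i/m_i$ of coprime monomials, and scale $n_i$ by a constant so that
$m_i+n_i$ vanishes at $p_i$. This binomial does not involve $T_i$, and together
with $T_i$ it gives local coordinates at $p_i$.

Now take inner points $p_1 \in V(T_1)$ and $p_2 \in V(T_2)$, where
$b := |\det(v_1,v_2)| > 0$. Then $T_2$ occurs with exponent $b$ in one term of
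$m_1+n_1$, which we take to be $n_1$. Likewise, let $T_1^b$ divide $n_2$. With
new variables $t_1,t_2$, set
$$
c := \gcd(m_1,m_2), \qquad q_i := m_i/c, \qquad
N_1 := t_2^{b-1}n_1, \qquad N_2 := t_1^{b-1}n_2 .
$$
\end{setting}

\begin{proposition}
\label{prop:two}
In Setting~\ref{set:toric}, assume that $b=1$ or that $c$ is coprime to
$q_1q_2$. Then the Cox ring of the blow up $X$ of $Y$ at $p_1,p_2$ is
$\KK[T_1,\ldots,T_r,t_1,t_2,u_1,u_2,w]$ modulo the relations
\begin{align}
t_1u_1 - t_2N_1 &= cq_1, & t_2u_2 - t_1N_2 &= cq_2, \label{eq:a}\\
t_1w &= u_2q_1 + N_1q_2, & t_2w &= u_1q_2 + N_2q_1, \label{eq:b}\\
cw &= u_1u_2 - N_1N_2. \label{eq:c}
\end{align}
Here the $T_j$ belong to the strict transforms of the boundary curves and
$t_1,t_2$ to the exceptional curves; this determines the grading.
\end{proposition}

The proof needs only the case $k=1$, $h=m_1+n_1$ of the next statement.

\begin{lemma}
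\label{lem:one}
Let $p_1 \in V(T_1)$ be inner and let $h \in \cox(Y)$ be homogeneous and
congruent to $m_1+n_1$ modulo $T_1$. Let $X$ arise from $Y$ by blowing up $k$
times the point over $p_1$ on the strict transform of $V(h)$. Then $\cox(X)$ is
$\KK[T_1,\ldots,T_r,t_1,\ldots,t_k,u]$ modulo the relation
$$
u\,t_1t_2^2\cdots t_k^k \ = \ h(T_1t_1\cdots t_k,T_2,\ldots,T_r).
$$
\end{lemma}

\begin{proof}
Let $f \in \cox(Y)$ be homogeneous. The quotient of two of its monomials not
involving $T_1$ is a character in $v_1^\perp$. Thus, modulo $T_1$, the
polynomial $f$ is a monomial in $T_2,\ldots,T_r$ times a binary form in
$m_1,n_1$. If $f$ vanishes at $p_1$, then $m_1+n_1$ divides this form, and so
$f \in \bangle{T_1,h}$. By induction on the degree with respect to an ample
class, every homogeneous $f$ can be written as
$$
f \ = \ \sum f_{ij}\,T_1^ih^j,
$$
where each $f_{ij}$ that occurs is homogeneous and does not vanish at $p_1$.

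In the local coordinates $T_1,h$, the order along the $l$-th exceptional curve
is the monomial valuation with weights $1,l$. Hence no summand has smaller
order than $f$. By~\eqref{eq:rees}, the ring $\cox(X)$ is generated by
$T_1/(t_1\cdots t_k)$, the variables $T_2,\ldots,T_r$, the $t_l$ and
$u := h/(t_1t_2^2\cdots t_k^k)$. So the stated ring maps onto $\cox(X)$. This
map is injective, because it becomes an isomorphism after inverting the $t_l$
and no $t_l$ divides the relation.
\end{proof}

We also use the theorem of Buchsbaum and Eisenbud~\cite[Sec.~2]{BuEi}: in a
regular local ring, a proper ideal generated by the $4\times4$ Pfaffians of a
skew $5\times5$ matrix has height at most three, and in case of equality the
quotient is Cohen--Macaulay.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $A$ be the stated ring and $R := \cox(X)$. By Lemma~\ref{lem:one}, the blow
up $X_i$ of $Y$ at $p_i$ alone has the single relation $t_iu_i = m_i+n_i$.
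Pulling these relations back to $X$ gives~\eqref{eq:a}. With
$\Delta := u_1u_2-N_1N_2$, Cramer's rule yields
$$
t_1\Delta = c\,(u_2q_1+N_1q_2), \qquad t_2\Delta = c\,(u_1q_2+N_2q_1).
$$
As $c$ and $t_1$ are coprime in $R$, we have $w := \Delta/c \in R$. This
defines a homomorphism $A \to R$.

After inverting $t_1$, the left equations of~\eqref{eq:a} and~\eqref{eq:b}
eliminate $u_1$ and $w$. Thus, the first of the maps
$\cox(X_2)[t_1^{\pm1}] \to A_{t_1} \to R_{t_1}$ is onto. Their composition is an
isomorphism by~\eqref{eq:rees}. Hence $A_{t_1} = R_{t_1}$ and, by symmetry,
$A_{t_2} = R_{t_2}$.

It now suffices to show that $t_1,t_2$ is a regular sequence in $A$. Indeed,
then $A \subseteq A_{t_1}$ embeds into $R$. Moreover, for $f \in R$ and large
$k$, both $a_i := t_i^kf$ lie in $A$, and $t_2^ka_1 = t_1^ka_2$ implies
$a_1 \in t_1^kA$, that is, $f \in A$.

We claim that $W := V(t_1,t_2) \subseteq \operatorname{Spec} A$ has dimension at
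most $r$. Project $W$ to $\KK^r$ by means of $T_1,\ldots,T_r$.
By~\eqref{eq:a}, the image misses the torus, and by~\eqref{eq:c}, all fibers
have dimension at most two. Consider a point of the image with exactly one zero
coordinate. There, one of the coprime monomials $q_1,q_2$ is non-zero, say
$q_1$, and so $c=0$. Then also $q_2 \ne 0$. This is clear if $c$ is coprime to
$q_2$. If $b=1$, then $N_2=n_2$ is coprime to $c$ and~\eqref{eq:b} gives
$u_1q_2 = -N_2q_1 \ne 0$. So~\eqref{eq:b} determines $u_1$ and $u_2$, and the
fiber has dimension at most one. This proves the claim.

Up to sign, the five relations are the Pfaffians of the skew matrix with upper
triangle
$$
\begin{pmatrix}
c & u_1 & N_2 & t_2\\
  & N_1 & u_2 & t_1\\
  &     & w   & q_1\\
  &     &     & -q_2
\end{pmatrix}.
$$
There are $r+5$ variables, so by the claim the relations generate an ideal of
height at least three at each point of $W$. Hence $A$ is Cohen--Macaulay of
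dimension $r+2$ there, and $t_1,t_2$ is a regular sequence. Outside $W$, one of
$t_1,t_2$ is a unit and $A$ agrees locally with the domain $R$, so nothing is
left to check.
\end{proof}

\begin{example}
\label{ex:series}
Write $\cox(\FF_a) = \KK[x,y,z,s]$, where $V(x),V(y)$ are fibers, $S := V(s)$
is the section with $S^2=-a$, and $Z := V(z)$. The torus has the coordinates
$\xi := x/y$ and $\eta := z/(y^as)$. Blow up $V(x,z)$, with exceptional
variable $e_1$. Then blow up $V(y,z)$, $V(e_1,z)$ or $V(e_1,x)$, with
exceptional variable $e_2$. This gives toric surfaces $Y_1,Y_2,Y_3$, on which
$(x,y,z)$ pulls back to
$$
(xe_1,\,ye_2,\,ze_1e_2), \qquad
(xe_1e_2,\,y,\,ze_1e_2^2), \qquad
(xe_1e_2^2,\,y,\,ze_1e_2)
$$
respectively. We define $\sA_a,\sB_a,\sC_a$ for $a \ge 2$ and $\sD_a$ for
$a \ge 1$ by blowing up two inner points as in the table. The choice of the
points is immaterial, since the torus acts transitively on such pairs.
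$$
\begin{array}{ccccllcl}
\hline
X & Y & T_1,T_2 & b & m_1+n_1 & m_2+n_2 & c & \text{chain}\\
\hline
\sA_a & Y_1 & x,\,z & 1 & y^ae_2^{a-1}s+ze_1 & ye_2+xe_1 & ye_2 & (a,2)\\
\sB_a & Y_2 & x,\,e_1 & 1 & y^as+ze_1e_2^2 & ze_2+xy^{a-1}s & 1 & (a,2,3)\\
\sC_a & Y_3 & x,\,e_2 & 1 & y^as+ze_1e_2 & z^2e_1+xy^{2a-1}s^2 & 1 & (a,3,2,2)\\
\sD_a & Y_1 & x,\,y & a & ze_1+y^ae_2^{a-1}s & ze_2+x^ae_1^{a-1}s & z & (2,a,2)\\
\hline
\end{array}
$$
The boundary curves $C \subseteq X$ with $C^2 \le -2$ form a chain, and the last
column lists the numbers $-C^2$. For $\sD_1$, the middle entry is to be dropped,
which leaves two disjoint curves.

Proposition~\ref{prop:two} applies to all four rows. If $c=1$, then $w$ can be
eliminated and only~\eqref{eq:a} remains. If $q_2=1$, then $u_1$ can be
eliminated and only the right equation of~\eqref{eq:a} and the left one
of~\eqref{eq:b} remain. Thus, $\cox(\sD_a)$ has eleven generators and five
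relations, and the other rings have ten generators and the relations
\begin{align*}
\sA_a\colon && t_2u_2 &= ye_2+xe_1t_1, & t_1w &= y^{a-1}e_2^{a-2}su_2+ze_1,\\
\sB_a\colon && t_1u_1 &= y^as+ze_1e_2^2t_2, & t_2u_2 &= ze_2+xy^{a-1}st_1,\\
\sC_a\colon && t_1u_1 &= y^as+ze_1e_2t_2, & t_2u_2 &= z^2e_1+xy^{2a-1}s^2t_1.
\end{align*}
\end{example}

\begin{example}
\label{ex:quintic}
Contracting $S \subseteq \sD_1$ gives $\overline{M}_{0,5}$, the plane blown up in
four general points. Setting $s=1$, we obtain its Cox ring, with ten generators
and the five Pl\"ucker relations. If exactly three of the four points are
collinear, we have the toric del Pezzo surface of degree six blown up in an
inner point, and Lemma~\ref{lem:one} gives the single relation
$tu = T_2T_3+T_5T_6$. In both cases, the generators are the sections of the
negative curves, and the degree of each relation is the fiber class of a
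\emph{ruling}, that is, of a morphism to $\PP_1$ with general fiber $\PP_1$.
\end{example}

\section{Five points in the plane}
\label{sec:plane}

\begin{setting}
\label{set:plane}
For $\lambda \ne 0,1$ and $\mu \ne 1,\lambda$, let $X = \sP_{\lambda,\mu}$ be the
blow up of $\PP_2$ at
$$
p_1=[1,0,0], \quad p_2=[0,1,0], \quad p_3=[0,0,1], \quad
p_4=[1,1,1], \quad p_5=[1,\lambda,\mu].
$$
No three of these points are collinear, except $p_1,p_2,p_5$ if $\mu=0$. We
recall some classical facts~\cite[Chap.~8]{Dol}. The negative curves of $X$ are
the exceptional curves $E_i$, the strict transforms $L_{ij}$ of the lines
$p_ip_j$ and, for $\mu\ne0$, the strict transform $Q$ of the conic through all
five points. They span the cone of curves, and any two have intersection number
at most one. All are $(-1)$-curves, except for the $(-2)$-curve
$L_{12}=L_{15}=L_{25}$ if $\mu=0$; in that case we set $Q := L_{12}+L_{34}$.
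Contracting a $(-1)$-curve gives a weak del Pezzo surface of degree five with at
most one $(-2)$-curve, hence one of the two surfaces of
Example~\ref{ex:quintic}.

The rulings of $X$ are given by the lines through one of the points and by the
conics through four of them, no three collinear. For $\mu\ne0$ there are ten
rulings, each with four reducible fibers. For $\mu=0$ there are two with four
and six with three reducible fibers.
\end{setting}

\begin{proposition}
\label{prop:plane}
The Cox ring of $X=\sP_{\lambda,\mu}$ is generated by the sections of the
negative curves. Its ideal of relations is generated by the linear dependencies
among the reducible fibers of the rulings. This gives $16$ generators and $20$
relations if $\mu\ne0$, and $13$ generators and $10$ relations if $\mu=0$.
\end{proposition}

\begin{proof}
Let $A$ be the ring with this presentation, with one variable $T_C$ for each
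negative curve $C$. Set $R := \cox(X)$ and $K := K_X$. We show that
$A_D \to R_D$ is bijective for every class $D$, by induction on the degree of
$D$ with respect to an ample class. For degree at most zero this is clear.

\emph{Case 1: $D\cdot C<0$ for a negative curve $C$.}
Then every monomial and every section of degree $D$ is divisible by $T_C$, and
the assertion follows from the one for $D-C$.

\emph{Case 2: $D\cdot E=0$ for a $(-1)$-curve $E$.}
Let $X \to X'$ contract $E$. Negative curves pull back to sums of negative
curves, and rulings pull back to rulings. So, by Example~\ref{ex:quintic}, the
pull back factors as $\cox(X') \to A \to R$. The composition is bijective in
degree $D$, and it suffices to see that the first map is onto in this degree.
As $D\cdot E=0$, any monomial of degree $D$ is a product of terms
$T_CT_E^{C\cdot E}$ with $C \ne E$. Such a term is the pull back of a generator,
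unless $C$ is a $(-1)$-curve meeting $E$. In that case $C+E$ is a fiber of a
ruling. Then $T_CT_E$ equals in $A$ a linear combination of the monomials of two
other reducible fibers, and these are disjoint from $E$.

\emph{Case 3: neither of the above holds.}
Then $D+K$ is nef. The classes $-K-E_3$ and $-K-E_4$ are nef of square one. Call
an effective divisor $G$ \emph{good} if $-K-E_3-G$ is nef. For good $G$, the
class
$$
D-G-E_3-E_4 \ = \ K+(D+K)+(-K-E_4)+(-K-E_3-G)
$$
is $K$ plus a nef and big class, so its $H^1$ vanishes by the
Kawamata--Viehweg theorem~\cite[Thm.~4.3.1]{Laz}. Since $E_3$ and $E_4$ are
disjoint, the Koszul sequence of their sections $t,t'$ is exact, and we obtain
\begin{equation}
\label{eq:koszul}
R_{D-G} \ = \ t\,R_{D-G-E_3}+t'\,R_{D-G-E_4}.
\end{equation}
With $G=0$, the induction hypothesis shows that $A_D \to R_D$ is onto.

Next we show $A_D \subseteq tA+t'A$. The divisor $Q$ is good, because
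$-K-E_3-Q$ is the class of the lines through $p_3$. Similarly, $-K-E_3-L_{3j}$
is the class of the conics through the four points other than $p_j$. So
$L_{3j}$ is good unless $j=4$ and $\mu=0$. Take a monomial of degree $D$
involving neither $t$ nor $t'$. Since $D\cdot E_3>0$, its divisor contains $Q$
or some $L_{3j}$. If $\mu=0$ and it contains $L_{34}$, then it also contains
$L_{12}$ and hence $Q$, because $D\cdot L_{34}>0$ and the only other negative
curves meeting $L_{34}$ are $E_3,E_4$. So the divisor always contains a good
$G\ne0$. By~\eqref{eq:koszul} and induction, the remaining factor of the
monomial lies in $tA+t'A$.

Finally, suppose that $tf+t'f' \in A_D$ vanishes in $R$. As $t,t'$ are coprime
in $R$, we have $f=t'g$ and $f'=-tg$ with some $g \in R_{D-E_3-E_4}$. By
induction, $g$ lifts to $A$ and both equations hold in $A$. Thus
$tf+t'f'=0$.
\end{proof}

\section{Rational surfaces of small Picard number}
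\label{sec:class}

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective rational surface with $\varrho(X)\le6$. Then
$\cox(X)$ is finitely generated, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a $\KK^*$-surface.
\item[(b)] $\varrho(X)=5$ and $X\cong\overline{M}_{0,5}$.
\item[(c)] $\varrho(X)=6$ and $X$ is isomorphic to one of $\sA_a,\sB_a,\sC_a$
with $a\ge2$ or $\sD_a$ with $a\ge1$. Its Cox ring is given in
Example~\ref{ex:series}.
\item[(d)] $\varrho(X)=6$ and $X\cong\sP_{\lambda,0}$ for some $\lambda$.
\item[(e)] $\varrho(X)=6$ and $X\cong\sP_{\lambda,\mu}$ for some $\lambda$ and
$\mu\ne0$.
\end{enumerate}
In {\rm(d)} and {\rm(e)}, the Cox ring is given in
Proposition~\ref{prop:plane}. The surfaces in {\rm(c)} are pairwise
non-isomorphic, and the graded ring $\cox(X)$ determines $X$.
\end{theorem}

\begin{remark}
\label{rem:compare}
We recover the presentations (i)--(xiv) printed in~\cite[Thm.~6.1]{HKL}. For ten
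of them, substitute as follows for the variables $T_1,T_2,\ldots$ used there,
where $u' := u_2+xy^{a-1}zse_1e_2t_1$.
$$
\begin{array}{lll}
\hline
\text{entry} & \text{surface} & T_1,T_2,\ldots\\
\hline
\text{(viii)} & \sA_2 & t_2,\,e_1,\,s,\,x,\,u_2,\,-z,\,-e_2,\,y,\,w,\,t_1\\
\text{(ii)} & \sA_3 & -z,\,e_2,\,-x,\,s,\,e_1,\,y,\,w,\,t_1,\,-t_2,\,u_2\\
\text{(ix)} & \sA_a,\ a\ge3 & -x,\,-u_2,\,z,\,s,\,e_1,\,t_2,\,y,\,e_2,\,-w,\,t_1\\
\text{(iv)} & \sB_2 & -u_2,\,y,\,-e_1,\,s,\,t_2,\,-x,\,z,\,e_2,\,-u_1,\,t_1\\
\text{(x)} & \sB_a,\ a\ge3 & x,\,y,\,-z,\,s,\,e_1,\,e_2,\,u_1,\,t_1,\,u_2,\,t_2\\
\text{(i)} & \sC_2 & u_1,\,t_1,\,y,\,s,\,-x,\,-z,\,e_1,\,e_2,\,-u',\,t_2\\
\text{(xi)} & \sC_a,\ a\ge3 & -x,\,y,\,-z,\,s,\,e_1,\,e_2,\,u_1,\,t_1,\,-u',\,t_2\\
\text{(vii)} & \sD_1 & -z,\,y,\,x,\,s,\,e_1,\,e_2,\,u_1,\,t_1,\,u_2,\,w,\,t_2\\
\text{(iii)} & \sD_2 & -z,\,e_2,\,\sqrt{-1}\,x,\,s,\,e_1,\,y,\,u_1,\,t_1,\,-u_2,\,-w,\,t_2\\
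\text{(xiv)} & \sD_a,\ a\ge3 & \kappa^{1/a}x,\,y,\,-z,\,s,\,e_1,\,e_2,\,u_1,\,t_1,\,\kappa w,\,\kappa u_2,\,t_2\\
\hline
\end{array}
$$
Entries (v) and (vi) are the cases (d) and (e). In coordinates $x,y,z$ on
$\PP_2$, their variables correspond to the forms
\begin{align*}
\text{(v)}\colon\ & x,\,y,\,z,\,1,\,1,\,1,\,z-y,\,z-x,\,y-x,\,1,\,f,\,\lambda x-y,\,1,\\
\text{(vi)}\colon\ & x,\,y,\,z,\,1,\,1,\,1,\,z-y,\,z-x,\,y-x,\,1,\,f,\,g,\,
\lambda z-\mu y,\,z-\mu x,\,\lambda x-y,\,1,
\end{align*}
where the entries $1$ stand for $E_1,\ldots,E_5$ in this order and
$$
f = (\mu-\lambda)x+(1-\mu)y+(\lambda-1)z, \quad
g = (\lambda-\mu)yz+\mu(1-\lambda)xy+\lambda(\mu-1)xz.
$$
The printed trinomials are identities among these forms. There is one for each
ruling with three reducible fibers, and there are two independent ones for each
ruling with four, as Proposition~\ref{prop:plane} requires.

In these twelve cases the printed $\ZZ^6$-grading is the $\Cl(X)$-grading.
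Otherwise, the two together would define a larger torus acting on
$\operatorname{Spec}\cox(X)$, and $X$ would be a $\KK^*$-surface. The plane
models in (i)--(iv), (vii) and (viii) arise by contracting the curves of
$T_4,T_5,T_6,T_8$ and of the last variable, with $T_7$ in place of $T_6$ in~(i).
The blow up types in (i) and (iv) should read $g_4s_3g_2g_1$ and $g_2s_1$.

Entries (xii) and (xiii) are Lemma~\ref{lem:one} with $k=2$, in the variables
$x,y,z,s,e_1,e_2,t_1,-u,t_2$, for the data
\begin{align*}
V(e_2) &\subseteq Y_3, & h &= xy^{2a-1}s^2-z^2e_1-xy^{a-1}zse_1e_2,\\
V(x) &\subseteq Y_2, & h &= y^as-ze_1e_2^2-xy^{a-1}se_1e_2.
\end{align*}
Both are $\KK^*$-surfaces by Lemma~\ref{lem:shear} below. The table shows
moreover that (xiv) is the Cox ring for every $a$ and does not depend on
$\kappa$. It also shows that the uniqueness clause of~\cite[Thm.~6.1]{HKL} needs
one correction: (ii) is the member $a=3$ of~(ix).
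\end{remark}

A $\KK^*$-action lifts to the blow up of a fixed point, and each boundary curve
of a toric surface is fixed pointwise by a one-parameter subgroup. Hence:
\begin{itemize}
\item[$(*)$] Blowing up distinct points on one boundary curve of a toric surface
gives a $\KK^*$-surface.
\end{itemize}
We need just one further source of actions.

\begin{lemma}
\label{lem:shear}
Let $a\ge2$ and let $C$ be one of the curves $V(x)\subseteq Y_2$,
$V(x)\subseteq Y_3$, $V(e_1)\subseteq Y_2$, $V(e_2)\subseteq Y_3$. Blowing up an
inner point $p\in C$ and then any point of its exceptional curve gives a
$\KK^*$-surface.
\end{lemma}

\begin{proof}
The table lists coordinates $(\tau,\omega)$ near $p$ with $C=V(\tau)$ and
$\omega(p)\ne0$. It also lists automorphisms of $\FF_a$, depending on
$\gamma\in\KK$, which fix the two centers of $Y_i\to\FF_a$ and hence lift to
$Y_i$.
$$
\begin{array}{llll}
\hline
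C & (\tau,\omega) & \text{automorphism} & \text{image of } \omega\\
\hline
V(x) & (\xi,\,\eta) & y\mapsto y+\gamma x & \omega(1+\gamma\tau)^{-a}\\
V(e_1) & (\xi,\,\eta/\xi) & z\mapsto z+\gamma x^2y^{a-2}s & \omega+\gamma\tau\\
V(e_2) & (\eta,\,\xi/\eta^2) & z\mapsto z+\gamma xy^{a-1}s & \omega(1+\gamma\tau\omega)^{-2}\\
\hline
\end{array}
$$
In each row, $\tau$ is unchanged modulo $\tau^2$. So these automorphisms fix $p$
and permute the tangent directions transversal to $C$ transitively. The
one-parameter subgroup scaling $\tau$ fixes $p$, the direction of $C$ and one
transversal direction. Thus every direction at $p$ is fixed by a conjugate of
this subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first five steps we assume that $X$ is not a $\KK^*$-surface and show
that it occurs in (b)--(e).

\emph{Step 1: distinct points in the plane.}
Suppose that $X$ is the blow up of $\PP_2$ at distinct points. No line contains
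all but at most one of them, since a line and a point are fixed pointwise by a
$\KK^*$-action. So four of the points are in general position. If there is no
fifth point, then $X\cong\overline{M}_{0,5}$. A fifth point lies on none, one or
two of the six connecting lines. The first two possibilities give (e) and (d).
In the third, projecting from the fifth point exhibits $X$ as $\FF_1$ blown up
in two points off $S$ on each of two fibers, so $X\cong\sD_1$.

\emph{Step 2: choice of a ruling.}
Now suppose that $X$ is not as in Step~1. Then $X$ dominates some $\FF_n$ with
$n\ge2$, or it dominates $\PP_2$ with a center infinitely near to a point $p$.
Using the lines through $p$ in the second case, we find in both cases a ruling
of $X$ having a section $S$ with $a := -S^2\ge2$. Since $-K_X$ has degree two on
fibers, the multiplicities of the $(-1)$-curves in a reducible fiber add up to
at least two. So one of these curves is disjoint from $S$. Contracting such
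curves repeatedly gives a morphism $X\to\FF_a$ with at most four centers, none
of them on or over $S$.

Call a set of centers \emph{horizontal} if those over any one fiber are the
first consecutive points of a smooth branch transversal to that fiber. Adding to
$\eta$ a polynomial in $\xi$ of degree at most $a$ is an automorphism of
$\FF_a$. So, by Hermite interpolation, we may choose $Z$ to pass through any
horizontal set of at most $a+1$ centers, and in particular through three. Below,
strict transforms keep their names.

\emph{Step 3: centers over at least three fibers.}
Choose centers $p_1,p_2,p_3\in\FF_a$ on distinct fibers $F_1,F_2,F_3$, lay $Z$
through them and blow them up. The action scaling $z$ fixes $Z$ pointwise and
fixes the nodes of the three reducible fibers. So there is a fourth center
$p_4$, which is not on $Z$ and is not a node. Suppose that $p_4$ is on no $F_i$.
Then the four centers are horizontal. If $a\ge3$, we could lay $Z$ through all
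of them and obtain a $\KK^*$-action. If $a=2$, then $F_1,F_2,F_3,Z$ and the
exceptional curve over $p_4$ are five disjoint $(-1)$-curves, and $X$ is as in
Step~1. Thus $p_4$ lies on some $F_i$, which means $X\cong\sA_a$.

\emph{Step 4: centers over exactly two fibers.}
Let these be $V(x)$ and $V(y)$, with centers $p_1,p_2\in\FF_a$ on them. If there
is an infinitely near center, we may assume that $p_3$ lies on the exceptional
curve over $p_1$. Lay $Z$ through $p_1,p_2$ and, unless $p_3$ is the node of its
fiber, also through $p_3$. Then three blow ups are toric, and $(*)$ gives a
contradiction. So all centers lie in $\FF_a$. Lay $Z$ through $p_1,p_2$. By
$(*)$ for $Y_1$, each of the two fibers carries a further center, and
$X\cong\sD_a$.

\emph{Step 5: all centers over the fiber $V(x)$.}
By $(*)$, there are a center $p_1\in\FF_a$ and a center $p_2$ on its exceptional
curve. Lay $Z$ through $p_1$ and, unless $p_2$ is the node, through $p_2$.
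Blowing up both gives $Y=Y_2$ or $Y=Y_3$. The reducible fiber of $Y$ is a chain
$V(x),C,C'$, where $C'$ meets $Z$ and $C$ is $V(e_1)$ or $V(e_2)$ respectively.

No remaining center is a torus fixed point of $Y$, because otherwise we could
blow it up first and apply $(*)$. No center is an inner point of $C'$, because a
new choice of $Z$ would turn it into a fixed point. So the centers lying in $Y$
are inner points of $V(x)$ or $C$. By Lemma~\ref{lem:shear}, no center is
infinitely near to one of them. By $(*)$, each of the two curves carries a
center. Hence $X\cong\sB_a$ or $X\cong\sC_a$.

\emph{Step 6: the listed surfaces have no $\KK^*$-action.}
An action preserves every negative curve. In (b), (d) and (e) it therefore
descends to $\PP_2$ and fixes four general points, so it is trivial. In (c) it
suffices to find two intersecting curves that are fixed pointwise, because the
fixed locus is smooth. A negative curve that meets other negative curves in
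three distinct points is fixed pointwise. This applies to $S,V(x)$ on $\sA_a$,
to $V(x),V(e_1)$ on $\sB_a$ and to $V(x),V(e_2)$ on $\sC_a$. On $\sD_a$ it
applies to $V(x)$ and $V(y)$. So the normal bundle of $S$ has weight zero at two
fixed points. As its degree is $-a\ne0$, the action on $S$ is trivial as well.

\emph{Step 7: uniqueness.}
In (c), the strict transforms of the boundary curves add up to $-K_X$. They span
$\Cl(X)\otimes\QQ$, as the divisors of the characters $n_i/m_i$ show. So any
other irreducible curve $C$ has $-K_X\cdot C>0$, and $C^2\ge-1$ by adjunction.
Thus the chains of Example~\ref{ex:series} comprise all curves with $C^2\le-2$.
These configurations are pairwise different and have at least two members,
whereas there is one such curve in (d) and none in (e).

\emph{Step 8: finite generation.}
In (b)--(e), we have presentations of $\cox(X)$. Case (a) is well
known~\cite{HaSu}, and we recall the reason. Every complete linear system is
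spanned by invariant divisors, so the sections of the invariant irreducible
curves generate $\cox(X)$. The rational quotient of $X$ by $\KK^*$ is $\PP_1$,
and hence all but finitely many of these curves are members of one linear
pencil. Their sections span a space of dimension two, so $\cox(X)$ is finitely
generated.

Finally, on a Mori dream surface the ample cone is the interior of the moving
cone~\cite[Sec.~4.3.3]{ADHL}. The latter is determined by the graded Cox ring,
and $X=\operatorname{Proj}\bigoplus_{n\ge0}\cox(X)_{nD}$ for any ample class
$D$. So $\cox(X)$ determines $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings}. Cambridge Stud. Adv. Math. 144, Cambridge Univ. Press, 2015.

\bibitem{BaPo} V.~Batyrev, O.~Popov:
\emph{The Cox ring of a del Pezzo surface}. Progr. Math. 226 (2004), 85--103.

\bibitem{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky:
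\emph{Cluster algebras III}. Duke Math. J. 126 (2005), 1--52.

\bibitem{BrRe} G.~Brown, M.~Reid:
\emph{Diptych varieties.~I}. arXiv:1208.2446.

\bibitem{BuEi} D.~Buchsbaum, D.~Eisenbud:
\emph{Algebra structures for finite free resolutions, and some structure
theorems for ideals of codimension 3}. Amer. J. Math. 99 (1977), 447--485.

\bibitem{Cox} D.~Cox:
\emph{The homogeneous coordinate ring of a toric variety}.
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{Der} U.~Derenthal:
\emph{Geometry of universal torsors}. Dissertation, G\"ottingen, 2006.

\bibitem{DHHKL} U.~Derenthal, J.~Hausen, A.~Heim, S.~Keicher, A.~Laface:
\emph{Cox rings of cubic surfaces and Fano threefolds}. arXiv:1409.0799.

\bibitem{Dol} I.~Dolgachev:
\emph{Classical algebraic geometry}. Cambridge Univ. Press, 2012.

\bibitem{Fra} L.~Francone:
\emph{Cluster structures on Cox rings}. arXiv:2412.04173.

\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel:
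\emph{Birational geometry of cluster algebras}. Algebr. Geom. 2 (2015), 137--175.

\bibitem{HKL} J.~Hausen, S.~Keicher, A.~Laface:
\emph{Computing Cox rings}. Math. Comp. 85 (2016), 467--502. We refer to the
text of arXiv:1305.4343.

\bibitem{HaSu} J.~Hausen, H.~S\"u\ss:
\emph{The Cox ring of an algebraic variety with torus action}.
Adv. Math. 225 (2010), 977--1012.

\bibitem{HLU} C.~Herrera, A.~Laface, L.~Ugaglia:
\emph{The Cox ring of an embedded variety}. arXiv:2411.17370.

\bibitem{HuKe} Y.~Hu, S.~Keel:
\emph{Mori dream spaces and GIT}. Michigan Math. J. 48 (2000), 331--348.

\bibitem{Ke} S.~Keicher:
\emph{Algorithms for Mori dream spaces}. Dissertation, T\"ubingen, 2014.

\bibitem{LaVe} A.~Laface, M.~Velasco:
\emph{Picard-graded Betti numbers and the defining ideals of Cox rings}.
J. Algebra 322 (2009), 353--372.

\bibitem{Laz} R.~Lazarsfeld:
\emph{Positivity in algebraic geometry I}. Springer, 2004.

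\bibitem{Man} T.~Mandel:
\emph{Cluster algebras are Cox rings}. arXiv:1707.05819.

\bibitem{STV} M.~Stillman, D.~Testa, M.~Velasco:
\emph{Gr\"obner bases, monomial group actions, and the Cox rings of del Pezzo
surfaces}. J. Algebra 316 (2007), 777--801.

\bibitem{TVV1} D.~Testa, A.~V\'arilly-Alvarado, M.~Velasco:
\emph{Cox rings of degree one del Pezzo surfaces}.
Algebra Number Theory 3 (2009), 729--761.

\bibitem{TVV2} D.~Testa, A.~V\'arilly-Alvarado, M.~Velasco:
\emph{Big rational surfaces}. Math. Ann. 351 (2011), 95--107.

\end{thebibliography}

\end{document}
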